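\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.25in]{geometry}

\newtheorem{theorem}{\sc Theorem}[section]
\newtheorem{lemma}[theorem]{\sc Lemma}
\newcommand{\CA}{\textup{CA}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}

\title{Sharp bounds for profinite groups with soluble centralisers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a profinite group whose non-trivial elements have metabelian centralisers is virtually pro-$p$ or virtually soluble of derived length at most 3, and that 3 is best possible. Apart from one exceptional family, the bound is 2. We also prove that centralisers of derived length at most $d$ force a profinite group to be virtually pro-$p$ or virtually soluble if and only if $d\le 3$. This answers two questions of Shumyatsky and Thillaisundaram.
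\end{abstract}
\maketitle

\section{Introduction}

A condition on the centralisers in a profinite group often passes to an open subgroup, unless the group is virtually pro-$p$. The exception is unavoidable, since centralisers of non-trivial elements in free pro-$p$ groups are procyclic. Shumyatsky, Zalesskii and Zapata~\cite{SZZ} proved that a profinite group with abelian centralisers is virtually abelian or virtually pro-$p$. Results of the same kind are known for centralisers that are pronilpotent~\cite{S} or virtually procyclic~\cite{SZ}.

As in~\cite{CJ}, a group is called a \emph{$\CA_d$-group} if each of its non-trivial elements has a soluble centraliser of derived length at most~$d$. Shumyatsky and Thillaisundaram~\cite{ST} proved that a profinite $\CA_2$-group is virtually pro-$p$ or virtually soluble of derived length at most~4. They asked whether 4 is sharp, as it is for finite soluble $\CA_2$-groups by the work of Casolo and Jabara~\cite{CJ}. Our main result gives the exact bound and describes the groups that attain it.

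\begin{theorem}\label{thm:main}
A profinite $\CA_2$-group $G$ is virtually pro-$p$ or virtually soluble of derived length at most $3$.

More precisely, suppose that $G$ is neither virtually pro-$p$ nor virtually metabelian. Then, for some prime $p$, it has an open subgroup $G_0$ with a metabelian normal subgroup $P\rtimes C$ such that
\begin{enumerate}
\item[\textup{(i)}] $P$ and $G_0/PC$ are pro-$p$ groups, and $G_0/PC$ is abelian;
\item[\textup{(ii)}] $C$ is an infinite procyclic pro-$p'$ group with finite Sylow subgroups.
\end{enumerate}
This case occurs for every prime $p$, so the bound $3$ is best possible.
\end{theorem}

In particular, if only finitely many primes divide $|G|$, then $G$ is virtually pro-$p$ or virtually metabelian.

The second question in~\cite{ST} is whether every profinite $\CA_d$-group is virtually pro-$p$ or virtually soluble. This is proved there for $d\le2$, and for all $d$ when the group is prosoluble. We answer the question for each~$d$.

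\begin{theorem}\label{thm:threshold}
If $d\le3$, then every profinite $\CA_d$-group is virtually pro-$p$ or virtually soluble. For every $d\ge4$ there is a profinite $\CA_d$-group that is neither.
\end{theorem}

The counterexample is an extension of a metabelian group by the Cartesian power $A_5^{\N}$. A section of this kind is always present in a counterexample.

\begin{theorem}\label{thm:general}
Let $G$ be a profinite $\CA_d$-group. Then one of the following holds:
\begin{enumerate}
\item[\textup{(i)}] $G$ is virtually pro-$p$;
\item[\textup{(ii)}] $G$ is virtually soluble of derived length at most $2d^2-d$;
\item[\textup{(iii)}] $d\ge4$, and there is a finite non-abelian simple group $S$ such that $S^{\N}$ is a section of $G$ and $G$ is virtually pro-$\pi(S)$.
\end{enumerate}
\end{theorem}

We do not determine the best bound in (ii) for $d\ge3$. The reduction to soluble groups depends on the classification of finite simple groups.

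\medskip

\noindent\textit{Notation.} Subgroups are closed, homomorphisms are continuous and generation is topological. ``Virtually pro-$p$'' means virtually pro-$p$ for some prime~$p$. We write $\pi(G)$ for the set of primes dividing $|G|$, and $G^{(k)}$ for the $k$th derived subgroup. The largest normal pro-$\pi$ subgroup is $\OO_\pi(G)$, and $\OO_{\pi',\pi}(G)$ is the preimage of $\OO_\pi(G/\OO_{\pi'}(G))$. A group is \emph{semisimple} if it is a Cartesian product of finite non-abelian simple groups. Our general reference is~\cite{RZ}.

\medskip

\noindent\textit{Organisation.} Section~\ref{sec:prelim} contains the tools we need. Soluble groups are treated in Section~\ref{sec:soluble}, and the two examples are built in Section~\ref{sec:examples}. In Section~\ref{sec:main} we deal with semisimple sections and complete the proofs.

\section{Preliminaries}\label{sec:prelim}

If $X\le G$ and $X_0$ is open in $X$, then $G$ has an open normal subgroup whose intersection with $X$ lies in $X_0$. We use this without further mention.

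The following facts on coprime action come from their finite versions \cite[Chapters 5 and 6]{Go} by passing to inverse limits.

\begin{lemma}\label{lem:coprime}
Let $H$ act on $U$, where $H$ and $U$ are profinite groups of coprime orders.
\begin{enumerate}
\item[\textup{(i)}] $[U,H,H]=[U,H]$.
\item[\textup{(ii)}] $C_{U/V}(H)=C_U(H)V/V$ for each $H$-invariant normal subgroup $V$ of $U$.
\item[\textup{(iii)}] The union of the subgroups $C_U(H_0)$, with $H_0$ open in $H$, is dense in $U$.
\item[\textup{(iv)}] If $H$ is infinite, or is abelian and non-cyclic, then $U=\langle C_U(y)\mid 1\ne y\in H\rangle$.
\end{enumerate}
\end{lemma}

Part (iii) follows from (ii), because an open subgroup of $H$ acts trivially on any given finite $H$-invariant quotient of $U$. The infinite case of (iv) follows from~(iii).

\begin{lemma}\label{lem:standard}
Let $G$ be a profinite group and $B$ a normal subgroup.
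\begin{enumerate}
\item[\textup{(i)}] If $G$ is soluble and $\OO_{\pi'}(G)=1$, then $C_G(\OO_\pi(G))\le\OO_\pi(G)$.
\item[\textup{(ii)}] If $x\in G$ has order coprime to $|B|$, then $C_{G/B}(xB)=C_G(x)B/B$.
\item[\textup{(iii)}] There is a subgroup $Y$ such that $G=YB$, the group $Y\cap B$ is pronilpotent and $\pi(Y)=\pi(G/B)$.
\end{enumerate}
\end{lemma}

For (i) and (ii) see \cite[Lemmas 2.5 and 2.3]{ST}. In (iii), take a minimal supplement $Y$ to $B$; then $Y\cap B\le\Phi(Y)$ by \cite[Lemma 2.8.15]{RZ}.

The next lemma refines Lemmas 2.4 and 3.3 of~\cite{ST}.

\begin{lemma}\label{lem:basic}
Let $U\ne1$ and $H$ be subgroups of coprime orders in a profinite $\CA_d$-group $G$, and suppose that $H$ normalises $U$.
\begin{enumerate}
\item[\textup{(i)}] If $1\ne M\le U$ is $H$-invariant, then $C_U(M)H_0$ has derived length at most $d$ for some open subgroup $H_0$ of $H$. In particular, $H$ is virtually soluble of derived length at most $d$.
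\item[\textup{(ii)}] If $X\le H$ and $C_H(X)$ is infinite, then $UX$ has derived length at most $d$.
\item[\textup{(iii)}] If $U$ is soluble, then $[U,H_0^{(d-1)}]=1$ for some open subgroup $H_0$ of $H$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) By Lemma~\ref{lem:coprime}(iii), some open subgroup $H_0$ fixes an element $1\ne m\in M$. Then $C_U(M)H_0\le C_G(m)$.

(ii) Let $V$ be an open normal subgroup of $UH$, and choose $1\ne y\in C_H(X)\cap V$. As $y$ centralises $U/(U\cap V)$, we have $U=C_U(y)(U\cap V)$. Thus the image of $UX$ modulo $V$ lies in the image of $C_{UH}(y)$. This holds for every $V$.

(iii) Let $M$ be the last non-trivial term of the derived series of $U$, and put $C:=C_U(M)$. Take $H_0$ as in (i) and put $X:=H_0^{(d-1)}$. Commuting $d$ times with $X$ gives
\[
[C,X]=[C,X,\ldots,X]\le(CH_0)^{(d)}=1.
\]
So $X$ centralises $M\le C$. Since $M$ is normal in $UH$, it follows that $[U,X]\le C$. Hence $[U,X]=[U,X,X]=1$.
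\end{proof}

We take the following from~\cite{ST}.

\begin{lemma}\label{lem:ST}
Let $G$ be a profinite $\CA_d$-group.
\begin{enumerate}
\item[\textup{(i)}] If $G$ is prosoluble, then it is soluble or virtually pro-$p$.
\item[\textup{(ii)}] If $G$ is not virtually prosoluble, then it has normal subgroups $B\le A$ such that $A/B$ is infinite and semisimple.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) is \cite[Theorem 1.2]{ST}. For (ii) we repeat the argument of \cite[Section~4]{ST}, and may assume that $d\ge2$. By \cite[Lemma 3.2]{ST}, prosoluble subgroups of $G$ have Fitting height at most $8d+2$. By Lemma~\ref{lem:standard}(iii), so do the soluble subgroups of finite quotients of $G$.

The non-soluble length of a finite group is at most the largest Fitting height of a soluble subgroup \cite[Corollary 1.2]{KS}. So the finite quotients of $G$ have bounded non-soluble length. By \cite[Lemmas 2 and 3]{W}, this gives a finite normal series of $G$ whose factors are prosoluble or semisimple. If the semisimple factors were all finite, the intersection of their centralisers would be an open prosoluble subgroup.
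\end{proof}

Finally we quote a theorem of Kazarin~\cite{K}; see also \cite[Proposition 6.1]{B}.

\begin{lemma}\label{lem:kazarin}
A finite soluble group that is the product of two subgroups of coprime orders, of derived lengths $m$ and $n$, has derived length at most $2mn+m+n$.
\end{lemma}

\section{Soluble groups with soluble centralisers}\label{sec:soluble}

We begin with a reduction used in the proof of \cite[Theorem 3.4]{ST}.

\begin{lemma}\label{lem:normaliser}
Let $G$ be a soluble profinite group and $\pi$ a set of primes. Let $U$ be a $\pi$-Hall subgroup of $\OO_{\pi',\pi}(G)$, and put $N:=N_G(U)$ and $A:=N\cap\OO_{\pi'}(G)$. Then $N/A\cong G/\OO_{\pi'}(G)$, and
\begin{equation}\label{eq:UA}
U=\OO_\pi(N),\qquad A=\OO_{\pi'}(N),\qquad C_N(U)\le\OO_{\pi',\pi}(N)=U\times A.
\end{equation}
\end{lemma}

\begin{proof}
The Frattini argument gives $G=\OO_{\pi'}(G)N$, and hence the isomorphism. Therefore $\OO_{\pi'}(N/A)=1$ and $\OO_\pi(N/A)=UA/A$. Now apply Lemma~\ref{lem:standard}(i) to $N/A$.
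\end{proof}

\begin{lemma}\label{lem:bound}
A soluble profinite $\CA_d$-group $G$ that is not virtually pro-$p$ has an open subgroup of derived length at most $2d^2-d$.
\end{lemma}

\begin{proof}
Let $\pi$ be any set of primes. In the notation of Lemma~\ref{lem:normaliser}, let $H$ be a $\pi'$-Hall subgroup of $N$. By Lemma~\ref{lem:basic}(iii) and \eqref{eq:UA}, we have $H_0^{(d-1)}\le A$ for some open subgroup $H_0$ of $H$. So a $\pi'$-Hall subgroup of $G/\OO_{\pi'}(G)$ is virtually of derived length at most $d-1$.

Choose $p$ with $\OO_p(G)\ne1$, and put $L:=\OO_p(G)\times\OO_{p'}(G)$. The second factor centralises the first, and the first is normalised by an infinite $p'$-Hall subgroup. By Lemma~\ref{lem:basic}(ii) with $X=1$, the group $L$ has derived length at most $d$.

Apply the first paragraph with $\pi=\{p\}$ and with $\pi=p'$. It shows that $G/L$ has an open subgroup whose $p$-Sylow and $p'$-Hall subgroups have derived length at most $d-1$. By Lemma~\ref{lem:kazarin}, this open subgroup has derived length at most $2d^2-2d$.
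\end{proof}

For the rest of the section $d=2$. The key to the sharp bound is that a coprime extension of infinite groups costs nothing in derived length.

\begin{lemma}\label{lem:key}
Let $U\ne1$ and $H$ be subgroups of coprime orders in a profinite $\CA_2$-group. Suppose that $H$ is infinite and normalises $U$. Then $UH_0$ is metabelian for some open subgroup $H_0$ of $H$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:basic}(ii), the group $U$ is metabelian. If $U$ is abelian, we apply Lemma~\ref{lem:basic}(i) with $M=U$. So let $U'\ne1$, and put $C:=C_U(U')$. By parts (i) and (iii) of that lemma, we may shrink $H$ so that $CH$ is metabelian and the abelian group $A:=H'$ centralises $U$. If $A$ is finite, then $H$ has an open abelian subgroup, and we are done by part (ii). Assume then that $A$ is infinite.

Let $K$ be the kernel of the action of $H$ on $U/C$. It contains $A$. We have
\[
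[U,K]=[U,K,K]\le[C,K]\le C\cap(CH)'.
\]
So $[U,K]$ is abelian and centralises $U'$. Thus $U'[U,K]A$ is abelian, and it contains $(UK)'$. Hence $UK$ is metabelian, and it suffices to show that $K$ is open in $H$.

Let $h\in H\setminus K$. The derived subgroup of $U\langle h\rangle$ contains $U'$ and $[U,h]$, which do not commute. By Lemma~\ref{lem:basic}(ii), the centraliser $C_H(h)$ is finite. In particular $h$ has finite order, and $H/K$ is an abelian torsion profinite group. It therefore has finite exponent.

Suppose that $H/K$ is infinite. Then there are $h_1,h_2\in H\setminus K$ whose images in $H/K$ generate a non-cyclic group. The finite abelian group $W:=\langle h_1,h_2\rangle A/A$ acts on $A$. Put $W_0:=W\cap(K/A)$, and consider
\[
\theta:=\prod_{w\in W\setminus W_0}(w-1)\in\Z W.
\]
Since $W/W_0$ is not cyclic, no linear complex character of $W$ has its kernel inside $W_0$. So each such character vanishes on $\theta$, and $\theta=0$. On the other hand, each factor $w-1$ acts on $A$ with finite kernel, and hence so does $\theta$. This is impossible, as $A$ is infinite.
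\end{proof}

\begin{theorem}\label{thm:soluble}
Let $G$ be a soluble profinite $\CA_2$-group that is neither virtually pro-$p$ nor virtually metabelian. Then $G$ has an open subgroup $G_0$ as described in Theorem~\ref{thm:main}.
\end{theorem}

\begin{proof}
Choose $p$ with $\OO_p(G)\ne1$. The group $G$ embeds in $G/\OO_{p'}(G)\times G/\OO_p(G)$. So for $\pi=\{p\}$ or for $\pi=p'$, the quotient $G/\OO_{\pi'}(G)$ is not virtually metabelian. Fix such a $\pi$, and take $U$, $N$ and $A$ as in Lemma~\ref{lem:normaliser}. Then $N/A$ is not virtually metabelian, and in particular $U\ne1$. These properties and \eqref{eq:UA} persist when $N$ is replaced by an open normal subgroup, and $U$ and $A$ by their intersections with it.

Let $H$ be a $\pi'$-Hall subgroup of $N$. Suppose that $H$ is finite, so that $N$ is virtually pro-$\pi$. If $\OO_{\pi'}(G)\ne1$, then $N$ is virtually metabelian by Lemma~\ref{lem:basic}(i). If $\OO_{\pi'}(G)=1$, then $\pi=\{p\}$ and $G=N$ is virtually pro-$p$. Both conclusions are false, so $H$ is infinite.

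By Lemma~\ref{lem:key}, we may pass to an open normal subgroup of $N$ and assume that $UH$ is metabelian. Then $[U,H']=[U,H',H']=1$, and $H'\le A$ by \eqref{eq:UA}. Thus the image of $H$ in $N/UA$ is an abelian $\pi'$-Hall subgroup. Since $\OO_\pi(N/UA)=1$, Lemma~\ref{lem:standard}(i) shows that this image equals $\OO_{\pi'}(N/UA)$ and is self-centralising. So $UH$ is normal in $N$. By the Frattini argument $N=UHR$, where $R$ is a pro-$\pi$ subgroup normalising $H$. Moreover,
\begin{equation}\label{eq:R}
\text{if } R_1\le R \text{ and } [H,R_1]\le A, \text{ then } R_1\le U.
\end{equation}

The group $R$ is infinite, because $UH$ is not open in $N$. We apply Lemma~\ref{lem:key} again, this time to the action of $R$ on $H$. After replacing $R$ by an open normal subgroup and shrinking $N=UHR$ accordingly, we may assume that $HR$ is metabelian. Then $[H,R']=1$, so $R'\le U$ by \eqref{eq:R}. Hence $N/UH$ is an abelian pro-$\pi$ group.

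We next determine $H$. The subgroup $B:=[H,R]$ is abelian and normal in $HR$. Let $R_0$ be an open subgroup of $R$, and put $B_0:=[H,R_0]$. We claim the following.
\begin{enumerate}
\item[(a)] $B_0$ does not centralise $U$.
\item[(b)] If $1\ne y\in H$ centralises $B$ and $R_0$, then $B_0$ centralises $C_U(y)$.
\end{enumerate}
If (a) fails, then $B_0\le A$ by \eqref{eq:UA}, so $R_0\le U$ by \eqref{eq:R}, and $UH$ is open in $N$. This is a contradiction. For (b), the metabelian group $C_N(y)$ contains $C_U(y)B_0R_0$, and its derived subgroup contains $B_0=[B_0,R_0]$. Therefore
\[
[C_U(y),B_0]=[C_U(y),B_0,B_0]\le C_N(y)''=1.
\]

Suppose that $A\ne1$. Then $C_A(B)\ne1$: it contains $A\cap B$, and it equals $A$ if $A\cap B=1$. By Lemma~\ref{lem:coprime}(iii), some non-trivial $y\in C_A(B)$ is fixed by an open subgroup $R_0$ of $R$. As $C_U(y)=U$, this contradicts (a) and (b). So $A=1$, and $H$ is abelian.

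Now (b) applies to every non-trivial element of $C_H(R_0)$. By (a) and Lemma~\ref{lem:coprime}(iv), the group $C_H(R_0)$ is finite and cyclic. As $R_0$ varies, these subgroups form a directed family with dense union in $H$. Hence $H$ is procyclic and its torsion elements are dense, so its Sylow subgroups are finite.

It remains to identify $\pi$. If $\OO_{\pi'}(G)\ne1$, then $\OO_q(G)\ne1$ for some prime $q\notin\pi$. The $q$-Sylow subgroups of $N$ are finite, so $N$ has an open pro-$q'$ subgroup. This subgroup normalises $\OO_q(G)$, and Lemma~\ref{lem:basic}(i) makes $N$ virtually metabelian, a contradiction. Thus $\OO_{\pi'}(G)=1$. It follows that $\pi=\{p\}$ and that $N$ is open in $G$. We take $G_0:=N$, $P:=U$ and $C:=H$.
\end{proof}

\section{Two examples}\label{sec:examples}

A non-trivial element $g$ of a profinite group has a non-trivial $q$-part $y$ for some prime $q$, and every element commuting with $g$ commutes with $y$. So the $\CA_d$ condition need only be checked on $q$-elements, for all primes $q$.

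\begin{theorem}\label{thm:ex1}
For every prime $p$ there is a profinite $\CA_2$-group $G=P\rtimes(C\rtimes\Z_p)$ that is neither virtually pro-$q$ for any prime $q$ nor virtually metabelian. Here $P$ is an abelian pro-$p$ group, and $C$ is an infinite procyclic pro-$p'$ group with finite Sylow subgroups.
\end{theorem}

\begin{proof}
Choose distinct primes $q_1,q_2,\ldots$ with $q_i\equiv1\pmod{p^i}$, and let $C_i$ be cyclic of order $q_i$. Let $R\cong\Z_p$ act on $C_i$ with kernel $R_i$, the subgroup of index $p^i$. Put $C:=\prod_iC_i$ and $K:=C\rtimes R$. Then $[C,R_i]=\prod_{j>i}C_j$.

Let $K_n:=K/\prod_{i>n}C_i$. The element
\[
e_n:=\prod_{i=1}^n\Big(1-q_i^{-1}\sum_{c\in C_i}c\Big)
\]
is a non-zero central idempotent of the completed group algebra $\F_p[[K_n]]$. Regard $P_n:=e_n\F_p[[K_n]]$ as a right $K$-module, and define
\[
P:=\prod_{n\ge1}P_n,\qquad G:=P\rtimes K.
\]

If $i>n$, then $C_i$ acts trivially on $P_n$. If $i\le n$, then $C_i$ has no non-zero fixed point on $P_n$. Also, $\F_p[[K_n]]$ is a free module of finite rank over the domain $\F_p[[R]]\cong\F_p[[t]]$, so no non-trivial element of $R$ has a non-zero fixed point on $P$. By conjugacy, the same is true of every non-trivial $p$-element of $K$.

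Let $y\ne1$ be a $p$-element of $G$. If $y\in P$, then $C_K(y)$ has no non-trivial $p$-elements, so $C_G(y)\le PC$. If $y\notin P$, then $C_P(y)=1$, so $C_G(y)$ embeds in $K$. Both $PC$ and $K$ are metabelian.

Now let $y\ne1$ be a $q_i$-element. We may assume that $y\in C_i$, and then
\[
C_G(y)=\Big(\prod_{n<i}P_n\Big)\rtimes(C\rtimes R_i).
\]
The derived subgroup of this group lies in the abelian group $\prod_{n<i}P_n\times\prod_{j>i}C_j$. So $G$ is a $\CA_2$-group.

An open subgroup $V$ of $G$ contains $R_m$ for some $m$, and contains $C_j$ and $P_j$ for all large $j$. In particular $\pi(V)$ is infinite. For large $j$, both $C_j=[C_j,R_m]$ and $P_j=[P_j,C_j]$ lie in $V'$. Hence $P_j\le V''$, and $V$ is not metabelian.
\end{proof}

For the second example, let $F$ be a free profinite group and $p$ a prime. For $L\le F$, let $L^*$ be the kernel of the map from $L$ onto its largest abelian pro-$p$ quotient. The next lemma is a profinite form of classical facts about quotients $F/[L,L]$ of abstract free groups; compare \cite{AL,Mal}.

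\begin{lemma}\label{lem:relation}
Let $L$ be a normal subgroup of $F$, and put $M:=L/L^*$.
\begin{enumerate}
\item[\textup{(i)}] A pro-$p$ subgroup $T$ of $F/L^*$ with $T\cap M=1$ is a free pro-$p$ group.
\item[\textup{(ii)}] $F/L^*$ has no element of order $p$.
\item[\textup{(iii)}] If $x\in F/L$ is a $p$-element of infinite order, then $C_M(x)=1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Recall that subgroups of $F$ are projective, that is, of cohomological dimension at most~1 \cite[Chapter 7]{RZ}.

(i) Let $D$ be the preimage of $TM$ in $F$, so that $D/L\cong T$. Let $\widetilde T\to T$ be an extension with kernel of order $p$. The map $D\to T$ lifts to a map $D\to\widetilde T$. The lift sends $L$ into the kernel, so it is trivial on $L^*$. The induced map $TM\to\widetilde T$ restricts on $T$ to a splitting. Thus $H^2(T,\F_p)=0$, and $T$ is free.

(ii) The group $M$ is the abelianisation of the largest pro-$p$ quotient of $L$, which is a free pro-$p$ group. So $M$ is torsion-free. A subgroup of order $p$ would therefore meet $M$ trivially, contrary to (i).

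(iii) Let $D/L=\langle x\rangle\cong\Z_p$, and let $M^\vee=H^1(L,\Q_p/\Z_p)$ be the Pontryagin dual of $M$. Since $\Z_p$ has cohomological dimension 1, the Lyndon--Hochschild--Serre spectral sequence embeds $H^1(\langle x\rangle,M^\vee)$ in $H^2(D,\Q_p/\Z_p)=0$. So $M^\vee/(x-1)M^\vee=0$, and this group is dual to $C_M(x)$.
\end{proof}

\begin{theorem}\label{thm:ex2}
There is a profinite $\CA_4$-group $G$ with a metabelian normal subgroup $N$ such that $G/N\cong A_5^{\N}$.
\end{theorem}

\begin{proof}
Write $A_5^{\N}=F/R$, with $F$ a free profinite group. Fix $p\in\{2,3,5\}$. With respect to this prime, put
\[
L_p:=(R^*)^*,\qquad G_p:=F/L_p,\qquad M:=R^*/L_p.
\]
Let $y$ be a non-trivial $p$-element of $G_p$, and put $C:=C_{G_p}(y)$. We claim that no coordinate projection $G_p\to A_5$ maps $C$ onto $A_5$.

By Lemma~\ref{lem:relation}(ii) with $L=R$, every non-trivial $p$-element of $G_p/M=F/R^*$ has infinite order. By part (iii) with $L=R^*$, such an element fixes no non-trivial element of $M$. If $y\in M$, it follows that $C/M$ is a pro-$p'$ group, and the claim holds.

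If $y\notin M$, it follows that $C\cap M=1$. Let $T$ be a $p$-Sylow subgroup of $C$. It is free by Lemma~\ref{lem:relation}(i), and $y$ lies in its centre, so $T\cong\Z_p$. An automorphism of $\Z_p$ with a non-trivial fixed point is the identity, so $N_C(T)$ centralises $T$. By the Frattini argument, in every finite quotient of $C$ the normaliser of a $p$-Sylow subgroup centralises that subgroup. This fails in $A_5$, where the Sylow normalisers are $A_4$, $S_3$ and the dihedral group of order 10. The claim follows.

Now put $L:=L_2\cap L_3\cap L_5$, and let $G:=F/L$ and $N:=R/L$. Then $N$ embeds in the product of the three metabelian pro-$p$ groups $R/L_p$. Hence $N$ is metabelian, $\pi(G)=\{2,3,5\}$, and the kernel of $G\to G_p$ is a pro-$p'$ group.

A non-trivial $p$-element $y$ of $G$ therefore has non-trivial image in $G_p$. By the claim, $C_G(y)$ projects onto a proper subgroup of each factor $A_5$. All proper subgroups of $A_5$ are metabelian. So $C_G(y)''\le N$ and $C_G(y)^{(4)}=1$.
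\end{proof}

\section{Proofs of Theorems \ref{thm:main}, \ref{thm:threshold} and \ref{thm:general}}\label{sec:main}

We first show that large direct powers of a perfect group cannot act with soluble stabilisers.

\begin{lemma}\label{lem:tensor}
Let $T$ be a finite perfect group of order $n$, and let $T^n$ act on a non-zero abelian group $M$. Then, for some non-empty set $I\subseteq\{1,\ldots,n\}$, the diagonal subgroup of $T^I$ fixes a non-zero element of $M$.
\end{lemma}

\begin{proof}
If $M$ has an element of prime order $\ell$, replace $M$ by its $\ell$-torsion subgroup $\{m\mid \ell m=0\}$. Otherwise replace it by $M\otimes\Q$. Then extend scalars to an algebraically closed field $k$. Taking fixed points of a finite group commutes with flat extension of scalars, so it suffices to treat the resulting $kT^n$-module.

This module has a simple submodule $V_1\otimes\cdots\otimes V_n$, where the $V_i$ are simple $kT$-modules. The dimensions of the pairwise non-isomorphic simple $kT$-modules sum to at most $n$. So some $V$, of dimension $e$ say, occurs at least $e$ times among the $V_i$. Let $I$ consist of $e$ of these positions, and let $v_1,\ldots,v_e$ be a basis of $V$. Being perfect, $T$ acts on $V$ with determinant 1. It therefore fixes the non-zero tensor
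\[
\sum_{\sigma\in S_e}\operatorname{sgn}(\sigma)\,v_{\sigma(1)}\otimes\cdots\otimes v_{\sigma(e)}.
\]
Tensoring with non-zero vectors in the other positions gives the required element.
\end{proof}

The next lemma is where the hypothesis $d\le3$ is needed. The idea of using dihedral subgroups comes from \cite[Lemma 4.1]{ST}, which treats $d=2$.

\begin{lemma}\label{lem:three}
Let $S$ be a finite non-abelian simple group. No profinite $\CA_3$-group $G$ has a pronilpotent normal subgroup $N$ with $G/N\cong S^{\N}$.
\end{lemma}

\begin{proof}
Suppose that $G$ is such a group. Each open normal subgroup of $G$ is another one. Write $N_r$ for the $r$-Sylow subgroup of $N$.

We have $N_r\ne1$ for every $r\in\pi(S)$. Otherwise, take an $r$-element $y$ whose image in $S^{\N}$ is non-trivial and lies in the first factor. By Lemma~\ref{lem:standard}(ii), the image of $C_G(y)$ contains the second factor, which is impossible.

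By the Feit--Thompson and Baer--Suzuki theorems, $S$ has a dihedral subgroup $D$ of order $2q$, for some odd prime $q$. Write $D'=\langle c\rangle$. By Burnside's theorem there is a prime $r\in\pi(S)\setminus\{2,q\}$. Let $X$ be a $\{2,q\}$-Hall subgroup of the preimage of $D^{\N}$. It normalises $N_r\ne1$, so Lemma~\ref{lem:basic}(i) applies. Replacing $G$ by an open normal subgroup, and $X$ by its intersection with that subgroup, we may assume that $X$ has derived length at most~3.

Put $P:=N_2$, so that $1\ne P\le X$. Let $Z$ be a $q$-Sylow subgroup of $X'$. It maps onto $\langle c\rangle^{\N}$. As $[P,Z]\le X'$, we have $[P,Z]=[P,Z,Z]\le X''$. Hence $[P,Z]$ is an abelian normal subgroup of $P$.

Choose $s_1,\ldots,s_k\in S$ with $S=\langle c^{s_1},\ldots,c^{s_k}\rangle$. Let $g_j\in G$ map to the constant sequence $(s_j,s_j,\ldots)$, and put $E:=\langle Z^{g_1},\ldots,Z^{g_k}\rangle$. Then $E$ maps onto $S^{\N}$, and
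\[
P_1:=[P,E]=[P,Z]^{g_1}\cdots[P,Z]^{g_k}.
\]
This is a product of finitely many abelian normal subgroups of $P$, so it is nilpotent. It is non-trivial, since the insoluble group $E$ cannot centralise $P$. So its centre $M$ is a non-trivial $E$-module.

Put $E^*:=E/C_{E\cap N}(M)$. The $2'$-Hall subgroup of $E\cap N$ centralises $M$, and so does $[E\cap P,E]\le P_1$. Thus $E^*$ is a central extension of $S^{\N}$ acting on $M$.

Let $T$ be the universal central extension of $S$, a finite perfect group, and let $n:=|T|$. As $T^n$ is the universal central extension of $S^n$, the map $T^n\to S^n\le S^{\N}$ lifts to $E^*$. By Lemma~\ref{lem:tensor}, a diagonal copy of $T$ fixes some $1\ne m\in M$. The image of $C_G(m)$ in $S^{\N}$ then contains a copy of $S$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general}]
If $G$ is virtually prosoluble, then (i) or (ii) holds by Lemmas~\ref{lem:ST}(i) and~\ref{lem:bound}. Otherwise, Lemma~\ref{lem:ST}(ii) gives normal subgroups $B\le A$ such that $A/B=\prod_{i\in I}S_i$ is an infinite product of finite non-abelian simple groups. We claim that
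\begin{equation}\label{eq:primes}
\pi\big(C_{G/B}(S_i)\big)\subseteq\pi(S_i)\qquad\text{for all } i\in I.
\end{equation}

Suppose that a non-trivial $q$-element $x\in G/B$ centralises $S_i$, where $q\notin\pi(S_i)$. Let $Q$ be a $q$-Sylow subgroup of the preimage of $\langle x\rangle$. By the Frattini argument, the image of $N_G(Q)$ in $G/B$ contains $S_i$. By Lemma~\ref{lem:standard}(iii), there is a pro-$q'$ subgroup $Y\le N_G(Q)$ whose image is $S_i$. It centralises the non-trivial group $Q/(Q\cap B)$, so $C_Q(Y)\ne1$ by Lemma~\ref{lem:coprime}(ii). Since $Y$ is insoluble, this is a contradiction, and \eqref{eq:primes} follows.

By \eqref{eq:primes}, the set $\pi:=\pi(S_i)$ does not depend on $i$. An open normal subgroup of $G/B$ that meets the simple subnormal subgroup $S_i$ trivially must centralise it. So \eqref{eq:primes} also shows that $G/B$ is virtually pro-$\pi$.

Next, let $Q$ be a $q$-Sylow subgroup of $B$, where $q\notin\pi$. As above, $N_A(Q)$ has a pro-$\pi$ subgroup mapping onto $A/B$. This subgroup is not virtually soluble, so $Q=1$ by Lemma~\ref{lem:basic}(i). Hence $B$ is a pro-$\pi$ group, and $G$ is virtually pro-$\pi$.

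It is a well-known consequence of the classification that there are only finitely many finite simple $\pi$-groups for a finite set $\pi$; see for instance~\cite{Maz}. So infinitely many of the $S_i$ are isomorphic to a single group $S$, and $S^{\N}$ is a quotient of $A$. By Lemma~\ref{lem:standard}(iii), some subgroup of $A$ is an extension of a pronilpotent group by $S^{\N}$. Lemma~\ref{lem:three} now gives $d\ge4$, and (iii) holds.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:threshold}]
For $d\le3$ we apply Theorem~\ref{thm:general}. The group of Theorem~\ref{thm:ex2} is a $\CA_d$-group for every $d\ge4$. It maps onto $A_5^{\N}$, so it is neither virtually soluble nor virtually pro-$p$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $G$ be a profinite $\CA_2$-group that is neither virtually pro-$p$ nor virtually metabelian. By Theorem~\ref{thm:threshold} it has an open soluble subgroup, and Theorem~\ref{thm:soluble} applied to this subgroup yields $G_0$. Since $G_0'\le PC$ and $PC$ is metabelian, $G_0$ has derived length at most~3. Theorem~\ref{thm:ex1} shows that this case occurs for every prime $p$.
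\end{proof}

\begin{thebibliography}{99}

\bibitem{AL} M. Auslander and R. C. Lyndon, Commutator subgroups of free groups, \emph{Amer. J. Math.} \textbf{77} (1955), 929--931.

\bibitem{B} D. Burde, Derived length and nildecomposable Lie algebras, arXiv:1212.3113.

\bibitem{CJ} C. Casolo and E. Jabara, Finite soluble groups with metabelian centralizers, \emph{J. Algebra} \textbf{422} (2015), 318--333.

\bibitem{Go} D. Gorenstein, \emph{Finite Groups}, 2nd ed., Chelsea, New York, 1980.

\bibitem{K} L. S. Kazarin, Soluble products of groups, in: \emph{Infinite Groups 1994 (Ravello)}, de Gruyter, Berlin, 1996, 111--123.

\bibitem{KS} E. I. Khukhro and P. Shumyatsky, Nonsoluble and non-$p$-soluble length of finite groups, \emph{Israel J. Math.} \textbf{207} (2015), 507--525.

\bibitem{Mal} A. I. Mal'cev, On free soluble groups, \emph{Soviet Math. Dokl.} \textbf{1} (1960), 65--68.

\bibitem{Maz} V. D. Mazurov, On the set of orders of elements of a finite group, \emph{Algebra and Logic} \textbf{33} (1994), 49--55.

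\bibitem{RZ} L. Ribes and P. Zalesskii, \emph{Profinite Groups}, 2nd ed., Springer, Berlin, 2010.

\bibitem{S} P. Shumyatsky, Profinite groups with pronilpotent centralizers, arXiv:1809.04462.

\bibitem{ST} P. Shumyatsky and A. Thillaisundaram, Profinite groups with soluble centralisers, arXiv:2405.20964.

\bibitem{SZ} P. Shumyatsky and P. Zalesskii, Profinite groups in which centralizers are virtually procyclic, arXiv:1910.04838.

\bibitem{SZZ} P. Shumyatsky, P. Zalesskii and T. Zapata, Profinite groups in which centralizers are abelian, arXiv:1807.02429.

\bibitem{W} J. S. Wilson, On the structure of compact torsion groups, \emph{Monatsh. Math.} \textbf{96} (1983), 57--66.

\end{thebibliography}

\end{document}
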